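\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\oB}{\overline{\mathfrak{B}}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[LFPP at high temperature: a short proof]{Liouville first-passage percolation at high temperature: a short proof of subsequential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60G60, 60G15}
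\keywords{Liouville first-passage percolation, discrete Gaussian free field, Gaussian concentration, tightness}

\begin{document}

\begin{abstract}
Let $Y$ be a discrete Gaussian free field on a planar box, and give each vertex $x$ the weight $e^{\gamma Y(x)}$. Ding and Dunlap proved that, for small $\gamma>0$, the rescaled shortest-path metrics have subsequential limits and that these limits are bi-H\"older equivalent to the Euclidean square. We give a short, self-contained proof, with H\"older exponents $1+O(\gamma)$. The idea is to show that the optimal bi-H\"older constant $\Lambda$ of the metric on a torus satisfies $\E\Lambda^2\le C\,\E\Lambda$. This takes one Gaussian concentration inequality and one reflection argument. No induction on scales, percolation estimate or FKG inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $S\ge2$, let $\B=\B_S=[0,S)^2\cap\Z^2$ and $\oB=[-S,2S)^2\cap\Z^2$. Let $Y$ be the discrete Gaussian free field (DGFF) on $\oB$ with Dirichlet boundary conditions. Thus $Y$ is centered Gaussian, and its covariance is the Green's function $G_{\oB}$ of simple random walk killed on leaving $\oB$. Given $\gamma>0$, the \emph{Liouville first-passage percolation} (LFPP) distance between $x,y\in\B$ is
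\[
\dist_S(x,y)=\min_\pi\sum_{z\in\pi}e^{\gamma Y(z)},
\]
the minimum being over nearest-neighbor paths from $x$ to $y$ that stay in $\B$.

We transfer this distance to the unit square by linear interpolation. For $x\in[0,1]^2$, put the bilinear interpolation weights of $Sx$ on the corners of its lattice cell, and move any corner outside $\B$ to the nearest point of $\B$. Call the resulting probability measure $\nu_x$. For a normalizing constant $\kappa_S>0$, set
\[
d_S(x,y)=\frac1{\kappa_S}\sum_{x',y'\in\B}\nu_x(x')\nu_y(y')\dist_S(x',y'),\qquad x,y\in[0,1]^2 .
\]
Writing $|\cdot|$ for the maximum norm, we prove the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $0<\eps\le1/4$ and $0<\gamma\le c_0\eps$. Then the constants $\kappa_S$ can be chosen so that every sequence $S_i\to\infty$ has a subsequence along which $d_{S}$ converges in distribution, in both the uniform and the Gromov--Hausdorff topologies, to a random metric $d$ on $[0,1]^2$. For every such limit there is an almost surely finite $K$ such that
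\begin{equation}\label{eq:holder}
K^{-1}|x-y|^{1+\eps}\le d(x,y)\le K|x-y|^{1-3\eps}\qquad\text{for all }x,y\in[0,1]^2 .
\end{equation}
\end{thm}

By \eqref{eq:holder}, the identity map from the Euclidean square to $([0,1]^2,d)$ and its inverse are H\"older continuous. The case $\eps=1/4$ is therefore the theorem of Ding and Dunlap \cite[Theorem~1.1]{DD19}, with $\gamma_0=c_0/4$.

\begin{rem}\label{rem:diag}
Since the weights sit on vertices, $\dist_S$ and $d_S$ are positive on the diagonal. For Gromov--Hausdorff convergence we reset them to zero there, which makes them metrics. The proof shows that this changes $d_S$ by a uniformly vanishing amount. The same is true of other conventions for interpolating between nearby lattice points.
\end{rem}

\subsection{Background and related results}

LFPP is a regularization of the metric of Liouville quantum gravity, and \cite{DD19} was the first tightness result for it. The proof there is an induction on scales. Its main component is a Russo--Seymour--Welsh (RSW) theorem, which compares the costs of crossing a rectangle in the short and in the long direction, and which adapts Tassion's argument for Voronoi percolation \cite{Tas16}. This is combined with percolation estimates and the Efron--Stein inequality, a method going back to Kesten \cite{Kes93} in classical first-passage percolation.

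Dub\'edat and Falconet \cite{DF20} treated smooth approximations of $\star$-scale invariant fields for small parameter. They obtained a much simpler RSW theorem from approximate conformal invariance, and ran the Efron--Stein induction on the logarithm of the crossing distance. For mollified continuum fields, tightness was extended to the whole subcritical range by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF20}, and to all parameters, in a weaker topology, by Ding and Gwynne \cite{DG23}. Gwynne and Miller \cite{GM21} proved uniqueness of the subcritical limit. Ding, Gwynne and Zhuang \cite{DGZ23} proved subcritical tightness in every dimension. They avoid both RSW and Efron--Stein by working with point-to-point distances and using coarse-graining to compare the metrics at different cutoffs.

The papers \cite{DDDF20,DG23,DGZ23} reach parameters that our argument does not, and we say nothing about uniqueness. On the other hand, all of the tightness proofs above decompose the field into scales and use percolation estimates, and those after \cite{DD19} concern continuum fields. The proof below applies directly to the lattice model and uses none of their results.

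\subsection{Proof approach and the role of symmetry}

We first replace the box by a torus, where the law of the field is invariant under all lattice symmetries. Let $D$ be the LFPP distance on the torus. Let $\Lambda$ be its optimal bi-H\"older constant, for exponents $1\pm\eps$, after division by one macroscopic distance. Let $W$ be an exponential moment of the fluctuation $|\log D(x,y)-\E\log D(x,y)|$, averaged over $x$ and $y$ but not over the field. We bound each of $\Lambda$ and $W$ by the other.

In Section~\ref{sec:rsw} we show that $\Lambda^2\le CW$ for every realization of the field. Indeed, $W$ controls how much distances can change under a lattice symmetry. In a nearly symmetric metric, a cheap crossing in any direction can be reflected to give cheap paths along both axes, and this forces the metric to be nearly Euclidean. This elementary observation takes the place of the RSW theorem.

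In Section~\ref{sec:variation} we show that $\E W\le C\,\E\Lambda$ when $\gamma$ is small. The squared gradient of $\log D(x,y)$ with respect to the underlying Gaussian variables is $\gamma^2$ times the logarithmic energy of the normalized weight measure on a geodesic. This energy grows only like $\log\Lambda$, so its exponential is a small power of $\Lambda$.

Together these give $\E\Lambda^2\le C\,\E\Lambda$, and hence a bound on $\E\Lambda^2$ that is uniform in $S$. Section~\ref{sec:limits} returns to the box and passes to the limit.

Several of the ingredients are familiar. The principle that a distance concentrates when no small region carries much of the geodesic's weight underlies \cite{DD19,DF20} and Condition~(T) of \cite{DDDF20}. Gaussian concentration of log-distances is also used in \cite{DDDF20,DGZ23}. Reflection is a classical way to compare point-to-point and point-to-set passage times; see for example \cite{Ale93}. Our passage from an average to a maximum is in the spirit of Garsia, Rodemich and Rumsey \cite{GRR70}, and the boundary is handled by a standard Whitney-type chain. What we have not found in earlier work is the combination of these ideas into a closed inequality for $\Lambda$.

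\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. They never depend on $S$, $\gamma$ or $\eps$. We fix $\eps\in(0,1/4]$ throughout.

\subsubsection{The torus}
Put $N=4S$, $M=N/2$ and $\T=(\Z/N\Z)^2$. We regard $\oB$ and its outer boundary $\partial\oB$ as subsets of $\T$, which is possible because $3S+2\le N$. On $\T$, the notation $|x-y|$ means the quotient distance; on $\B$ it agrees with the distance in $\Z^2$. Define
\[
r_k=\frac{k+1}{N},\qquad r(x,y)=r_{|x-y|}\in(0,1],\qquad B(z,t)=\{w\in\T: r(z,w)\le t\}.
\]
The function $r$ satisfies the triangle inequality. Let $\Gamma$ be the group generated by the translations of $\T$, the coordinate reflections and the exchange of the two coordinates.

\subsubsection{The field}
Let $P$ be the transition matrix of simple random walk on $\T$, and let $L=I-P$. Let $G$ be the matrix that inverts $L$ on functions of mean zero and annihilates constants. The free field on $\T$ is $h=G^{1/2}\xi$, where $\xi$ is a standard Gaussian vector in $\R^\T$. Its covariance is $G$, so its law is $\Gamma$-invariant.

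\subsubsection{Paths}
The weight of a path $\pi$ in $\T$ is $\sum_{z\in\pi}e^{\gamma h(z)}$. Let $D(x,y)$ be the least weight of a path from $x$ to $y$, and call a minimizing path a \emph{geodesic}. In particular $D(x,x)=e^{\gamma h(x)}$. Geodesics are self-avoiding, and their subpaths are geodesics. By concatenation,
\begin{equation}\label{eq:concat}
D(x,z)\le D(x,y)+D(y',z)\qquad\text{if $y'$ is equal or adjacent to $y$.}
\end{equation}
For $x,y\in\B$ we define $D_\B(x,y)$ in the same way, allowing only paths in $\B$. It also satisfies \eqref{eq:concat}.

\subsection{Properties of the field}

The three lemmas of this subsection are standard. We include their proofs for completeness.

\subsubsection{Energy of a measure}
For a probability measure $\mu$ on $\T$, let
\[
\mathcal E(\mu)=\sum_{z,w}G(z,w)\mu(z)\mu(w)=\Var\Big(\sum_z\mu(z)h(z)\Big).
\]

\begin{lem}\label{lem:energy}
If $K\ge2$ and $\mu(B(z,t))\le Kt^{2/3}$ for all $z\in\T$ and $t\in(0,1]$, then $\mathcal E(\mu)\le C\log K$.
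\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:green}
G(z,w)\le C\log\big(2/r(z,w)\big).
\end{equation}
With $j$ ranging over the nonzero integer points of $(-M,M]^2$, we have
\[
G(0,x)=\sum_{j}b_je^{2\pi i j\cdot x/N},\qquad
b_j=\frac{N^{-2}}{\sin^2(\pi j_1/N)+\sin^2(\pi j_2/N)}\le\frac1{4|j|^2}.
\]
By symmetry assume that $|x_1|=|x|=k\le M$, and put $J=N/\max(k,1)\le2/r_k$. The terms with $|j|\le J$ contribute at most $C\log(2J)$. If $k=0$ there are no others. If $k\ge1$, fix $j_2$. The indices $j_1$ with $|j|>J$ form at most two intervals on each of which $b_j$ is monotone and at most $\frac14\max(J,|j_2|)^{-2}$. The sum of $e^{2\pi ij_1x_1/N}$ over any interval has modulus at most $1/\sin(\pi k/N)\le J/2$. By Abel summation, the terms with $|j|>J$ contribute at most $C\sum_{j_2}J\max(J,|j_2|)^{-2}\le C$. This proves \eqref{eq:green}.

The lemma follows because, for every $z$,
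\[
\sum_w\mu(w)\log\frac1{r(z,w)}=\int_0^1\mu(B(z,t))\,\frac{dt}t\le\int_0^1\min(1,Kt^{2/3})\,\frac{dt}t=\frac32(1+\log K).\qedhere
\]
\end{proof}

\subsubsection{Coupling with the Dirichlet field}

\begin{lem}\label{lem:coupling}
Let $\phi$ be the function that equals $h$ outside $\oB$ and is discrete harmonic in $\oB$. Then $h-\phi$ has the law of $Y$ on $\oB$, and $\E\max_{\B}|\phi|\le C$.
\end{lem}

\begin{proof}
Extend $G_{\oB}$ by zero to a matrix on $\T$. Then $h-\phi=G_{\oB}Lh$, which has covariance $G_{\oB}LGLG_{\oB}=G_{\oB}LG_{\oB}=G_{\oB}$. This is the first claim.

For the second, we need a bound on harmonic measure. Let $\varphi(\theta)\in(0,1]$ solve $\varphi+\varphi^{-1}=4-2\cos\theta$, so that $\varphi(\theta)\le e^{-c|\theta|}$ on $[-\pi,\pi]$. The function $z\mapsto e^{i\theta z_1}\varphi(\theta)^{z_2}$ is bounded and harmonic in the upper half of $\Z^2$. Hence, for a walk started at $(0,n)$, the point where it first hits the horizontal axis has characteristic function $\varphi^n$. By Fourier inversion, every point is hit first with probability at most $C/n$. Consequently, if a walk starts in a box at distance at least $S/2$ from the four lines containing its outer boundary, then it exits at any given point with probability at most $C/S$.

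Let $s=\lfloor S/2\rfloor$ and $\V=[-s,S+s)^2\cap\Z^2$. The bound just proved applies to the exit from $\V$ of a walk started in $\B$. Since $\phi$ is harmonic in $\V$, it gives
\begin{equation}\label{eq:maxphi}
\max_\B|\phi|\le\frac CS\sum_{x\in\partial\V}|\phi(x)|.
\end{equation}
The bound also applies to the exit distribution $\omega_x$ from $\oB$ of a walk started at $x\in\partial\V$. A ball $B(z,t)$ contains at most $8tN$ points of $\partial\oB$, so $\omega_x(B(z,t))\le Ct$. Lemma~\ref{lem:energy} gives $\Var\phi(x)=\mathcal E(\omega_x)\le C$. Now take expectations in \eqref{eq:maxphi}, using $\#\partial\V\le8S$.
\end{proof}

\subsubsection{Gaussian concentration}
We use the following inequality of Maurey and Pisier \cite[Theorem~2.2]{Pis86}. It matters that the gradient stays inside the expectation.

\begin{lem}\label{lem:MP}
If $\xi$ is a standard Gaussian vector in $\R^n$ and $F:\R^n\to\R$ is Lipschitz, then
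\[
\E e^{F(\xi)-\E F(\xi)}\le\E\exp\Big(\frac{\pi^2}8\|\nabla F(\xi)\|_2^2\Big).
\]
\end{lem}

\begin{proof}
By mollification and dominated convergence we may assume that $F$ is smooth. Let $\xi'$ be an independent copy of $\xi$, and let $\xi_\theta=\xi\sin\theta+\xi'\cos\theta$. For each $\theta$, the vector $\xi_\theta$ and its derivative $\dot\xi_\theta$ are independent standard Gaussians. Also $F(\xi)-F(\xi')=\int_0^{\pi/2}\nabla F(\xi_\theta)\cdot\dot\xi_\theta\,d\theta$. Two applications of Jensen's inequality give
\[
\E e^{F(\xi)-\E F(\xi)}\le\E e^{F(\xi)-F(\xi')}\le\frac2\pi\int_0^{\pi/2}\E\exp\Big(\frac\pi2\nabla F(\xi_\theta)\cdot\dot\xi_\theta\Big)\,d\theta .
\]
Integrating out $\dot\xi_\theta$ finishes the proof.
\end{proof}

\section{The distortion bound}\label{sec:distortion}

Let $o=(0,0)$ and $o'=(M,0)$, and put $\Delta=D(o,o')$. Define the \emph{distortion} $\Lambda$ to be the smallest number in $[1,\infty)$ such that
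\begin{equation}\label{eq:Lambda}
\Lambda^{-1}r(x,y)^{1+\eps}\le\frac{D(x,y)}\Delta\le\Lambda\, r(x,y)^{1-\eps}\qquad\text{for all }x,y\in\T.
\end{equation}
The pairs $x=y$ are included. Our main estimate is the following.

\begin{thm}\label{thm:distortion}
There is an absolute constant $c_0\in(0,1]$ such that, if $\gamma\le c_0\eps$, then $\E\Lambda^2\le C$ and $\E|\log\Delta-\E\log\Delta|\le C$ for all $S$.
\end{thm}

The proof occupies the next two sections. It compares $\Lambda$ with the random variable $W\ge1$ defined by
\begin{equation}\label{eq:W}
W=\frac1{N^4}\sum_{x,y\in\T}e^{p|X(x,y)|},\qquad X(x,y)=\log D(x,y)-\E\log D(x,y),\qquad p=\frac{24}\eps .
\end{equation}

We record two consequences of the definition of $\Lambda$. Since $r\le1$ and $\eps\le1/4$,
\begin{equation}\label{eq:ratio}
\frac{D(z,z')}{D(x,y)}\le\Lambda^2\,\frac{r(z,z')^{2/3}}{r(x,y)^2}\qquad\text{for all }x,y,z,z'\in\T.
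\end{equation}
The second consequence identifies a length below which steps are cheap compared with distances at scale $t$.

\begin{lem}\label{lem:mesh}
For $t\in(0,1]$ let $q(t)=\max\{1,\lfloor N(t/2\Lambda)^3\rfloor\}$. Then $N/q(t)\le16(\Lambda/t)^3$. If $r(x,y)\ge t$ and $0<|z-z'|<q(t)$, then $D(z,z')\le\frac14D(x,y)$.
\end{lem}

\begin{proof}
The first claim holds because $\max\{1,\lfloor a\rfloor\}\ge a/2$. In the second we must have $q(t)\ge2$, so $r(z,z')\le q(t)/N\le(t/2\Lambda)^3$, and \eqref{eq:ratio} applies.
\end{proof}

\section{A substitute for the RSW theorem}\label{sec:rsw}

All inequalities in this section hold for every realization of $h$ and every $\gamma$. Our goal is the following bound.

\begin{prop}\label{prop:LambdaW}
We have $\Lambda^2\le CW$.
\end{prop}

\subsection{Crossing lower bounds}

For $0\le k\le M$, let
\[
\ell_k=\min\{D(x,y):|x-y|=k\}
\]
be the cost of the cheapest crossing of length $k$, in any position and direction.

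\begin{lem}\label{lem:super}
If $0\le m\le k\le M$, then $\ell_m/r_m\le2\,\ell_k/r_k$.
\end{lem}

\begin{proof}
Follow a geodesic that attains $\ell_k$, and cut it into disjoint pieces as follows. A piece ends when it first reaches distance $m$ from its own starting point, and the next piece starts at the following vertex. If exactly $n$ pieces are completed, then $k<n(m+1)+m$. Hence $n\ge\lfloor(k+1)/(m+1)\rfloor\ge r_k/(2r_m)$. Each completed piece has weight at least $\ell_m$.
\end{proof}

\subsection{Gluing by reflection}

\begin{lem}\label{lem:reflect}
Suppose that $A\ge1$ is such that
\begin{equation}\label{eq:sym}
D(gx,gy)\le A\,r(x,y)^{-\eps}D(x,y)\qquad\text{for all }g\in\Gamma\text{ and }x,y\in\T.
\end{equation}
Then $\Lambda\le48A$.
\end{lem}

\begin{proof}
Put $a_k=Ar_k^{-\eps}\ell_k=Ar_k^{1-\eps}(\ell_k/r_k)$. By Lemma~\ref{lem:super}, $a_m\le2a_k$ whenever $m\le k$.

Take a pair that attains $\ell_k$. Up to symmetry its displacement is $(k,j)$ for some $j$. By \eqref{eq:sym}, \emph{every} pair with displacement $(\pm k,\pm j)$ or $(\pm j,\pm k)$ is at $D$-distance at most $a_k$. Since $(k,j)+(k,-j)=(2k,0)$, every pair with displacement $(\pm2k,0)$ or $(0,\pm2k)$ is at $D$-distance at most $2a_k$. The case $k=0$ also shows that every vertex has weight at most $a_0$.

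Any displacement of norm at most $k$ can be written as $(2m,0)+(0,2m')+v$, where $|m|,|m'|\le k$ and $v\in\{0,1\}^2$. The step $v$ adds at most two vertices to a path. Therefore
\begin{equation}\label{eq:hard}
D(x,y)\le2a_{|m|}+2a_{|m'|}+2a_0\le12a_k\qquad\text{whenever }|x-y|\le k.
\end{equation}

Now let $|x-y|=k$. By \eqref{eq:hard}, Lemma~\ref{lem:super}, and the bounds $\ell_M\le\Delta$ and $r_M\ge1/2$,
\[
D(x,y)\le12Ar_k^{1-\eps}\,\frac{\ell_k}{r_k}\le24Ar_k^{1-\eps}\,\frac{\ell_M}{r_M}\le48Ar_k^{1-\eps}\Delta .
\]
For the opposite bound, cut the straight path from $o$ to $o'$ into $\lceil(M+1)/(k+1)\rceil\le2/r_k$ consecutive pieces of at most $k+1$ vertices. By \eqref{eq:concat} and \eqref{eq:hard},
\[
\Delta\le\frac2{r_k}\cdot12a_k=24Ar_k^{-1-\eps}\ell_k\le24Ar_k^{-1-\eps}D(x,y).
\]
These are the two inequalities in \eqref{eq:Lambda}, with $48A$ in place of $\Lambda$.
\end{proof}

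\subsection{Approximate symmetry}

If \eqref{eq:sym} fails badly for one pair, then it fails for many nearby pairs, and this makes $W$ large. The next lemma quantifies this.

\begin{lem}\label{lem:sym}
Inequality \eqref{eq:sym} holds with $A=4W^{\eps/12}\Lambda^\eps$.
\end{lem}

\begin{proof}
Fix $g$, $x$ and $y$. Write $r=r(x,y)=r(gx,gy)$, $q=q(r)$ and $R=D(gx,gy)/D(x,y)$. There are at least $q^4$ pairs $(x',y')$ with $|x'-x|<q$ and $|y'-y|<q$. For each of them, Lemma~\ref{lem:mesh} and the triangle inequality give
\[
D(x',y')\le\tfrac32D(x,y)\qquad\text{and}\qquad D(gx',gy')\ge\tfrac12D(gx,gy).
\]
The function $\E\log D$ is $\Gamma$-invariant, so
\[
\frac R3\le\frac{D(gx',gy')}{D(x',y')}=e^{X(gx',gy')-X(x',y')}.
\]
Raise this to the power $p/2$ and sum over these pairs. Extending the sum to all of $\T^2$ and using the Cauchy--Schwarz inequality, we get
\[
q^4(R/3)^{p/2}\le\sum_{x',y'\in\T}e^{\frac p2|X(gx',gy')|}\,e^{\frac p2|X(x',y')|}\le N^4W .
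\]
Since $p=24/\eps$ and $N/q\le16(\Lambda/r)^3$, it follows that
\[
R\le3W^{\eps/12}(N/q)^{\eps/3}\le3\cdot16^{1/12}\,W^{\eps/12}(\Lambda/r)^\eps\le4W^{\eps/12}\Lambda^\eps r^{-\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LambdaW}]
Lemmas~\ref{lem:reflect} and~\ref{lem:sym} give $\Lambda\le192\,W^{\eps/12}\Lambda^\eps$. As $\eps\le1/4$ and $W,\Lambda\ge1$, this implies $\Lambda^{3/4}\le192\,W^{1/48}$, and hence $\Lambda^2\le CW$.
\end{proof}

\section{Variation upper bounds}\label{sec:variation}

We now bound the fluctuations of distances in terms of $\Lambda$. This is where $\gamma$ needs to be small.

\begin{prop}\label{prop:conc}
There is an absolute constant $c_0\in(0,1]$ such that, if $\gamma\le c_0\eps$, then
\[
\E e^{p|X(x,y)|}\le\frac{4\,\E\Lambda}{r(x,y)}\qquad\text{for all }x,y\in\T.
\]
\end{prop}

\begin{proof}
Write $r=r(x,y)$, and recall that $h=G^{1/2}\xi$. For a self-avoiding path $\pi$ from $x$ to $y$, define
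\[
F_\pi(\xi)=\log\sum_{z\in\pi}e^{\gamma h(z)},\qquad\mu_\pi(z)=e^{\gamma h(z)-F_\pi(\xi)}\mathbf 1\{z\in\pi\}.
\]
Then $\mu_\pi$ is a probability measure and $\nabla F_\pi=\gamma G^{1/2}\mu_\pi$. Thus $F=\min_\pi F_\pi=\log D(x,y)$ is a minimum of finitely many smooth Lipschitz functions of $\xi$. It is therefore Lipschitz and differentiable almost everywhere. At a point of differentiability, let $\pi$ be any geodesic. The nonnegative function $F_\pi-F$ vanishes at this point, so $\nabla F=\nabla F_\pi$ and
\[
\|\nabla F\|_2^2=\gamma^2\mathcal E(\mu_\pi).
\]

Suppose that $\pi$ meets a ball $B(z,t)$, and let $z_1$ and $z_2$ be its first and last vertices in the ball. The part of $\pi$ between them is a geodesic, and $r(z_1,z_2)\le2t$. By \eqref{eq:ratio},
\[
\mu_\pi(B(z,t))\le\frac{D(z_1,z_2)}{D(x,y)}\le\Big(\frac{2\Lambda}r\Big)^2t^{2/3}.
\]
Lemma~\ref{lem:energy} now gives $\|\nabla F\|_2^2\le C_1\gamma^2\log(2\Lambda/r)$ almost surely, for an absolute constant $C_1$.

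Since $p\gamma\le24c_0$, we can choose $c_0$ so that $\frac{\pi^2}8C_1p^2\gamma^2\le1$. Lemma~\ref{lem:MP}, applied to $pF$ and to $-pF$, yields $\E e^{\pm pX(x,y)}\le\E(2\Lambda/r)$. Add these two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
All values of $D$ lie between $e^{-\gamma\max|h|}$ and $2Ne^{\gamma\max|h|}$, so $\E\Lambda^2$ is finite for each $S$. At most $8(k+1)$ points lie at distance $k$ from a given point, so $N^{-4}\sum_{x,y}r(x,y)^{-1}\le8$. Propositions~\ref{prop:LambdaW} and~\ref{prop:conc} therefore give
\[
\E\Lambda^2\le C\,\E W\le C\,\E\Lambda\le C(\E\Lambda^2)^{1/2}.
\]
Hence $\E\Lambda^2\le C$. The second assertion follows from Proposition~\ref{prop:conc} with $(x,y)=(o,o')$.
\end{proof}

\section{Subsequential limits of the LFPP metrics}\label{sec:limits}

\subsection{Distances inside the box}

We first show that confining paths to $\B$ costs only a small loss in the H\"older exponent, even at the boundary of $\B$.

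\begin{lem}\label{lem:internal}
For all $x,y\in\B$ we have $D_\B(x,y)\le C\Lambda^2\Delta\,r(x,y)^{1-3\eps}$.
\end{lem}

\begin{proof}
For an integer $n$ with $1\le n\le S/2$, let $\B^{(n)}=[n-1,S-n]^2\cap\Z^2$. This is the set of points at distance at least $n$ from $\T\setminus\B$. We claim that
\begin{equation}\label{eq:whitney}
D_\B(u,v)\le20\Lambda^2\Delta\,(n/N)^{1-3\eps}\qquad\text{if $u,v\in\B^{(n)}$ and $|u-v|\le4n$.}
\end{equation}
Put $t=n/N$ and $q=q(t)$, and note that $q\le n$. If $z,z'\in\B^{(n)}$ and $0<|z-z'|<q$, then Lemma~\ref{lem:mesh} shows that $D(z,z')<D(z,w)$ for every $w\notin\B$. So a geodesic from $z$ to $z'$ stays in $\B$. This is trivially true for $z=z'$ as well. In both cases,
\[
D_\B(z,z')=D(z,z')\le\Lambda\Delta\,(q/N)^{1-\eps}.
\]
Join $u$ to $v$ by a monotone lattice path in $\B^{(n)}$. It has at most $8n+1$ vertices, so it can be cut into at most $10n/q$ consecutive pieces of at most $q$ vertices. Applying the last display to the endpoints of each piece, we find
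\[
D_\B(u,v)\le10\Lambda\Delta\,t\,(N/q)^\eps\le10\Lambda\Delta\,t\,(16\Lambda^3/t^3)^\eps\le20\Lambda^2\Delta\,t^{1-3\eps},
\]
which is \eqref{eq:whitney}.

The lemma is immediate from \eqref{eq:Lambda} when $x=y$. Otherwise, choose the integer $J\ge0$ with $2^{J+1}\le|x-y|+1<2^{J+2}$; then $2^J\le S/2$. For $0\le j\le J$, let $x_j$ and $y_j$ be the coordinatewise projections of $x$ and $y$ onto $\B^{(2^j)}$. Then $x_0=x$ and $|x_j-x_{j+1}|\le2^j$, and likewise for $y$. Moreover $|x_J-y_J|\le|x-y|\le4\cdot2^J$. Applying \eqref{eq:whitney} along the chain $x_0,\dots,x_J,y_J,\dots,y_0$ gives
\[
D_\B(x,y)\le40\Lambda^2\Delta\sum_{j=0}^J(2^j/N)^{1-3\eps}\le C\Lambda^2\Delta\,r(x,y)^{1-3\eps},
\]
where we used $1-3\eps\ge1/4$.
\end{proof}

\subsection{Tightness and H\"older continuity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0$ from Theorem~\ref{thm:distortion} and $\kappa_S=\exp(\E\log\Delta)$. Realize $Y$ as $h-\phi$, as in Lemma~\ref{lem:coupling}. Then the ratio $\dist_S/D_\B$ lies between $\exp(-\gamma\max_\B|\phi|)$ and $\exp(\gamma\max_\B|\phi|)$. Let
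\[
K_S=C\Lambda^2\exp\Big(\gamma\max_\B|\phi|+|\log\Delta-\E\log\Delta|\Big)\ge1,
\]
with $C$ large. By Theorem~\ref{thm:distortion} and Lemma~\ref{lem:coupling}, $\E\log K_S$ is bounded uniformly in $S$. So the family $(K_S)$ is tight.

Bound $D_\B\ge D$ from below by \eqref{eq:Lambda}, and from above by Lemma~\ref{lem:internal}. For all $x',y'\in\B$ this gives
\[
K_S^{-1}\Big(\frac{|x'-y'|+1}S\Big)^{1+\eps}\le\frac{\dist_S(x',y')}{\kappa_S}\le K_S\Big(\frac{|x'-y'|+1}S\Big)^{1-3\eps}.
\]
The measure $\nu_x$ is supported within distance $1$ of $Sx$. Averaging, we obtain for all $x,y\in[0,1]^2$
\begin{equation}\label{eq:final}
K_S^{-1}\big(|x-y|-1/S\big)_+^{1+\eps}\le d_S(x,y)\le K_S\big(|x-y|+3/S\big)^{1-3\eps}.
\end{equation}

The function $d_S$ is continuous and symmetric, and it inherits the triangle inequality from $\dist_S$. By \eqref{eq:final}, whenever $|x-u|\le\eta$ and $|y-v|\le\eta$ we have
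\[
|d_S(x,y)-d_S(u,v)|\le d_S(x,u)+d_S(y,v)\le2K_S(\eta+3/S)^{1-3\eps}.
\]
Together with \eqref{eq:final}, this verifies the Arzel\`a--Ascoli criterion for tightness of $(d_S)$ in $C([0,1]^4)$. By Prokhorov's theorem, every sequence $S_i\to\infty$ has a subsequence along which $(d_S,K_S)$ converges in distribution to some $(d,K)$ with $K<\infty$. By Skorokhod's theorem we may take the convergence to be almost sure.

Letting $S\to\infty$ in \eqref{eq:final} gives \eqref{eq:holder}. The limit $d$ is symmetric and satisfies the triangle inequality, and by \eqref{eq:holder} it vanishes exactly on the diagonal. Hence it is a metric.

Finally, resetting $d_S$ to zero on the diagonal, as in Remark~\ref{rem:diag}, changes it by at most $K_S(3/S)^{1-3\eps}$, which tends to zero. The Gromov--Hausdorff distance between two metrics on the same set is at most half their uniform distance. So the convergence also holds in the Gromov--Hausdorff sense. By \eqref{eq:final}, the finite spaces $(\B_S,\kappa_S^{-1}\dist_S)$ have the same limit.
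\end{proof}

\end{document}
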